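\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\st}{\tilde s^{\tilde\alpha}}

\begin{document}

\title{A short proof of the exact results on the first hitting\\ via strong metastability times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Manzo and Scoppola represented the law of the first hitting time of a set, for a non-reversible Markov chain with arbitrary initial distribution, by means of a minimal conditionally strong quasi-stationary time. We give a short, self-contained proof of their formula and of the results that go with it: existence of the minimal time, submultiplicativity of the strong metastability time, and the exponential law under the mean metastability hypothesis. All of them are read off from one decomposition of the killed law, into a multiple of the quasi-stationary measure and a remainder. The argument also lowers the constant in the exponential law to $1$.
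\end{abstract}

\noindent{\bf Keywords:} first hitting, quasi-stationary measure, strong stationary time, metastability.

\section{Introduction}

A Markov chain started from its quasi-stationary measure $\mu^*$ reaches a target set $G$ at an exactly geometric time. For another initial distribution $\alpha$, one would like to wait until the chain has law $\mu^*$, and to count as an error whatever happens earlier. Manzo and Scoppola \cite{MS16,MS18} made this precise with the notion of \emph{conditionally strong quasi-stationary time} (CSQST), which extends the strong stationary times of Aldous and Diaconis \cite{AD}. A related time for birth and death chains had been studied in \cite{DM09}.

The main theorem of \cite{MS18} says that a minimal CSQST $\tau^\alpha_*$ exists and that
\[
\Pb(\tau^\alpha_G>t)=\lambda^{t+\delta_\alpha}\big(1-\st(t)\big)+\Pb(\tau^\alpha_*\wedge\tau^\alpha_G>t).
\]
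Here $\lambda$ is the one-step survival probability under $\mu^*$, $\delta_\alpha$ is a time shift, and $\st$ is the separation of a Doob transform of the chain. The last term, maximized over $\alpha$, is shown there to be submultiplicative, and this leads to an exponential law for $\tau^\alpha_G$.

The proofs in \cite{MS18} use a two-layer tracking process, whose jump probabilities are prescribed in terms of $\st$ and whose law is identified by induction. Submultiplicativity comes from a semigroup property of a conditioned version of this process, reached through three lemmas and two propositions. For the exponential law, $\st$ is estimated by a summation by parts and a splitting of time into blocks.

We replace these steps by a single observation. A CSQST splits the law of the chain at time $t$, restricted to the complement of $G$, as
\begin{equation}\label{intro}
p_t\,\mu^*+r_t,
\end{equation}
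where $r_t$ is the mass not yet stopped, and \emph{the time is minimal exactly when every $r_t$ vanishes somewhere}. This has the following consequences.
\begin{enumerate}
\item Stopping at each step the largest available multiple of $\mu^*$ gives a minimal CSQST. No stopping probability has to be computed.
\item The total mass of (\ref{intro}) is the representation formula.
\item The minimal remainder does not change when a multiple of $\mu^*$ is added to the law. This is submultiplicativity.
\item Integrating the right Perron eigenvector $\gamma$ against (\ref{intro}) merges the two errors of the exponential approximation into one. Summing the same identity over $t$ bounds $\gamma$, and the exponential law follows.
\end{enumerate}

Several ingredients are known. The stopping rule in the first item, and its verification through a state where no unstopped mass is left, are the classical ones for strong stationary times (\cite{AD}, \cite[Chapter 9]{AF}, \cite[Chapter 6]{LPW}); we run them on the killed chain. The closest earlier proof is in \cite{MS16}, where this rule is adapted to evolving measures and then used for CSQSTs. There the stopped and unstopped masses are first written in terms of the separation, and then checked by induction. The splitting (\ref{intro}) occurs in \cite{MS18} as an intermediate step, and $r_t$, once normalized, is the ephemeral measure of that paper. For ergodic chains without absorption, the analogous remainder is described in \cite{FMQS} as a greedy choice on the boundary of the simplex. The third item follows the usual proof that separation is submultiplicative \cite{AD}. Our contribution is to derive all the main results of \cite{MS18} directly from (\ref{intro}), and the argument in the fourth item, which we have not found elsewhere. For other bounds on $\gamma$, see \cite{DM15,MQS}.

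\medskip
The rest of this section fixes the setting and states the results. Section \ref{proofs} contains the proofs, which use only the Perron--Frobenius theorem, the Markov property and Markov's inequality. Section \ref{example} treats an example with two transient states.

\subsection{Setting, definitions and preliminary remarks}

\subsubsection{Notation}

\begin{itemize}
\item {\bf Process.} $(X_t)_{t\ge0}$ is a Markov chain on a finite set $\cX$, with transition matrix $P$. The states of $G\subset\cX$ are absorbing, $\tau_G:=\min\{t\ge0: X_t\in G\}$ and $A:=\cX\setminus G$. Thus $X_t\in A$ if and only if $t<\tau_G$. A superscript indicates the initial distribution, always a probability on $A$.

\item {\bf Measures on $A$.} These are nonnegative row vectors. We write $|\rho|:=\sum_{y\in A}\rho(y)$ and $\rho\cdot g:=\sum_{y\in A}\rho(y)g(y)$.

\item {\bf Quasi-stationary measure.} Let $Q$ be the restriction of $P$ to $A\times A$. We assume that $Q$ is primitive and that $G$ can be reached from $A$. The Perron--Frobenius theorem gives $\lambda\in(0,1)$ and strictly positive vectors $\mu^*,\gamma$ with
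\[
\mu^*Q=\lambda\mu^*,\qquad Q\gamma=\lambda\gamma,\qquad |\mu^*|=\mu^*\cdot\gamma=1.
\]
The \emph{time shift} $\delta_\alpha$ is defined by $\lambda^{\delta_\alpha}=\alpha\cdot\gamma$.

\item {\bf Hitting distribution.} For $y\in G$,
\[
\omega(y):=\Pb\big(X^{\mu^*}_{\tau_G}=y\big)=\sum_{k\ge0}\lambda^k\sum_{z\in A}\mu^*(z)P(z,y)=\frac{\sum_{z\in A}\mu^*(z)P(z,y)}{1-\lambda}.
\]

\item {\bf CSQST.} A randomized stopping time is a stopping time, possibly infinite, of a filtration in which $X$ is Markov with matrix $P$. Such a time $\tau^\alpha_*$ is a CSQST if
\begin{equation}\label{csqst}
\Pb(X^\alpha_t=y,\ \tau^\alpha_*=t)=\mu^*(y)\,\Pb(\tau^\alpha_*=t<\tau^\alpha_G)\qquad\forall y\in A,\ t\ge0.
\end{equation}
We set $\tau^\alpha_{*,G}:=\tau^\alpha_*\wedge\tau^\alpha_G$.
\end{itemize}

\subsubsection{The remainder of a measure}

For a measure $\rho$ on $A$, let
\[
c(\rho):=\min_{y\in A}\frac{\rho(y)}{\mu^*(y)},\qquad \rho^\circ:=\rho-c(\rho)\mu^*\ \ge0.
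\]
So $c(\rho)\mu^*$ is the largest multiple of $\mu^*$ below $\rho$, and the \emph{remainder} $\rho^\circ$ satisfies $c(\rho^\circ)=0$. For every number $b\ge0$ we clearly have
\begin{equation}\label{rules}
c(\rho+b\mu^*)=c(\rho)+b,\qquad(\rho+b\mu^*)^\circ=\rho^\circ,\qquad(b\rho)^\circ=b\rho^\circ.
\end{equation}

\subsubsection{The local chain}

The local chain is needed only to state the results in the language of \cite{MS18}. Its transition matrix, invariant measure and initial distribution are
\[
\widetilde P(x,y):=\frac{Q(x,y)\gamma(y)}{\lambda\gamma(x)},\qquad \nu(y):=\mu^*(y)\gamma(y),\qquad\tilde\alpha(x):=\frac{\alpha(x)\gamma(x)}{\alpha\cdot\gamma},
\]
and its separation is $\st(t):=1-\min_{y\in A}(\tilde\alpha\widetilde P^t)(y)/\nu(y)$. Since
$(\tilde\alpha\widetilde P^t)(y)=\lambda^{-t-\delta_\alpha}(\alpha Q^t)(y)\gamma(y)$, we have
\begin{equation}\label{sep}
\lambda^{t+\delta_\alpha}\big(1-\st(t)\big)=c(\alpha Q^t).
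\end{equation}

\subsection{Main results}

The initial distribution $\alpha$ is arbitrary throughout, and $t$ is a nonnegative integer unless otherwise stated. The numbering of statements below is that of the arXiv version of \cite{MS18}.

\begin{proposition}\label{p1}
Every CSQST satisfies, for all $t$,
\begin{equation}\label{ineq}
\Pb(\tau^\alpha_*\le t<\tau^\alpha_G)=\sum_{u\le t}\lambda^{t-u}\,\Pb(\tau^\alpha_*=u<\tau^\alpha_G)\le\lambda^{t+\delta_\alpha}\big(1-\st(t)\big).
\end{equation}
\end{proposition}

\begin{definition}
A CSQST is \emph{minimal} if equality holds in (\ref{ineq}) for all $t$. In that case $\tau^\alpha_{*,G}$ is called the \emph{strong metastability time}.
\end{definition}

\begin{theorem}\label{exist}
A minimal CSQST exists. Every minimal CSQST satisfies, for $t\ge1$,
\[
\Pb(\tau^\alpha_*=t<\tau^\alpha_G)=\lambda^{t+\delta_\alpha}\big(\st(t-1)-\st(t)\big).
\]
\end{theorem}

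From now on, each $\alpha$ comes with a minimal CSQST $\tau^\alpha_*$. We will see in (\ref{minimal}) that the law of $\tau^\alpha_{*,G}$ does not depend on which one is chosen.

\begin{theorem}\label{sub}
The function $f(t):=\sup_\alpha\Pb(\tau^\alpha_{*,G}>t)$ satisfies $f(u+v)\le f(u)f(v)$ for all real $u,v\ge0$.
\end{theorem}

\begin{theorem}\label{rep}
For all $t$,
\begin{equation}\label{formula}
\Pb(\tau^\alpha_G>t)=\lambda^{t+\delta_\alpha}\big(1-\st(t)\big)+\Pb(\tau^\alpha_{*,G}>t),
\end{equation}
and for all $y\in G$,
\begin{equation}\label{exit}
\Pb\big(X^\alpha_{\tau^\alpha_G}=y\big)=\Pb\big(\tau^\alpha_G\le\tau^\alpha_*,\ X^\alpha_{\tau^\alpha_G}=y\big)+\omega(y)\,\Pb(\tau^\alpha_G>\tau^\alpha_*).
\end{equation}
\end{theorem}

In \cite{MS18}, the first event on the right of (\ref{exit}) is written with $\tau^\alpha_G<\tau^\alpha_*$. The two versions agree when $\tau^\alpha_*\ne\tau^\alpha_G$ almost surely, as is the case for the time we construct. In general the tie must be counted; see Section \ref{example}.

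\begin{definition}
Let $R:=\sup_\alpha\E(\tau^\alpha_{*,G})$ and $T:=(1-\lambda)^{-1}$. The \emph{mean metastability hypothesis} with rate $a>0$ is the condition $R/T=\lambda^Te^{-a}$.
\end{definition}

\begin{theorem}\label{exp}
If $R\le T/2$, then for all $t$
\begin{equation}\label{additive}
\big|\Pb(\tau^\alpha_G>t)-\lambda^{t+\delta_\alpha}\big|\le\Pb(\tau^\alpha_{*,G}>t).
\end{equation}
Under the mean metastability hypothesis, for every integer $n\ge1$,
\begin{equation}\label{relative}
\left|\frac{\Pb(\tau^\alpha_G>nT)}{\lambda^{\lfloor nT\rfloor+\delta_\alpha}}-1\right|\le e^{-an}\lambda^{-\delta_\alpha}.
\end{equation}
\end{theorem}

The bound in \cite{MS18} is larger than the one in (\ref{relative}) by the factor $e^{1/\lambda}/(1-e^{-a})>1$. In that paper $nT$ is treated as an integer. When it is not, the integer part in the exponent is necessary; see again Section \ref{example}.

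\section{Proofs}\label{proofs}

We drop the superscript $\alpha$. Given a CSQST $\tau_*$, put
\[
q_t:=\Pb(\tau_*=t<\tau_G),\qquad p_t:=\Pb(\tau_*\le t<\tau_G),\qquad r_t(y):=\Pb(X_t=y,\ \tau_*>t),
\]
for $y\in A$. Note that $|r_t|=\Pb(\tau_{*,G}>t)$.

\subsection{The decomposition}

Let $u\le t$ and $y\in A$. By (\ref{csqst}) and the Markov property at time $u$,
\begin{equation}\label{step}
\Pb(X_t=y,\ \tau_*=u)=q_u\,(\mu^*Q^{t-u})(y)=\lambda^{t-u}q_u\,\mu^*(y).
\end{equation}
Summing over $u\le t$ and using $|\mu^*|=1$, we get
\begin{equation}\label{dec}
\alpha Q^t=p_t\,\mu^*+r_t,\qquad p_t=\sum_{u\le t}\lambda^{t-u}q_u.
\end{equation}
By (\ref{rules}), $c(\alpha Q^t)=p_t+c(r_t)\ge p_t$. In view of (\ref{sep}), this proves Proposition \ref{p1}. It also shows that $\tau_*$ is minimal if and only if $c(r_t)=0$ for all $t$, and that in this case
\begin{equation}\label{minimal}
p_t=c(\alpha Q^t),\qquad r_t=(\alpha Q^t)^\circ.
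\end{equation}

\subsection{Existence of a minimal CSQST}\label{s_exist}

We prove Theorem \ref{exist}. Let $U_0,U_1,\dots$ be independent uniform variables on $[0,1]$, independent of the chain. We decide in turn, for $t=0,1,\dots$, whether $\tau_*=t$. The decisions before time $t$ determine the event $\{\tau_*\ge t\}$, and hence the measure
\[
\theta_t(y):=\Pb(X_t=y,\ \tau_*\ge t),\qquad y\in A.
\]
On that event, set $\tau_*=t$ if
\begin{equation}\label{rule}
X_t\in A\qquad\text{and}\qquad U_t\,\theta_t(X_t)<c(\theta_t)\,\mu^*(X_t).
\end{equation}
If this never happens, set $\tau_*=\infty$. We obtain a stopping time for the filtration of $(X_t,U_t)_{t\ge0}$, and $\tau_*\ne\tau_G$ almost surely.

The variable $U_t$ is independent of the chain and of the earlier decisions, and $c(\theta_t)\mu^*\le\theta_t$. Therefore
\[
\Pb(X_t=y,\ \tau_*=t)=c(\theta_t)\,\mu^*(y),\qquad y\in A.
\]
This is a multiple of $\mu^*$, so $\tau_*$ is a CSQST. What is left is $r_t=\theta_t^\circ$, so $c(r_t)=0$ and $\tau_*$ is minimal.

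Finally, for any minimal CSQST, (\ref{dec}) gives $q_t=p_t-\lambda p_{t-1}$. By minimality this equals $\lambda^{t+\delta_\alpha}(\st(t-1)-\st(t))$. \qed

\subsection{Submultiplicativity}

We prove Theorem \ref{sub}. Let $u,v$ be integers. By (\ref{minimal}), $f(v)=\sup_\alpha|(\alpha Q^v)^\circ|$. By homogeneity, $|(\rho Q^v)^\circ|\le|\rho|f(v)$ for every measure $\rho$. Now (\ref{dec}) gives $\alpha Q^{u+v}=p_u\lambda^v\mu^*+r_uQ^v$, so by (\ref{rules})
\[
|(\alpha Q^{u+v})^\circ|=|(r_uQ^v)^\circ|\le|r_u|\,f(v)\le f(u)f(v).
\]
The real case follows, since $f$ is non-increasing and $f(t)=f(\lfloor t\rfloor)$. \qed

\subsection{The representation formula}

We prove Theorem \ref{rep}. Taking total masses in (\ref{dec}), we find
\begin{equation}\label{mass}
\Pb(\tau_G>t)=p_t+|r_t|,
\end{equation}
which is (\ref{formula}) by minimality. For $y\in G$, (\ref{csqst}) and the Markov property give
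$\Pb(\tau_*=u<\tau_G,\ X_{\tau_G}=y)=q_u\,\omega(y)$. Summing over $u$ yields (\ref{exit}). \qed

\subsection{The exponential law}

We prove Theorem \ref{exp}. Taking the scalar product of (\ref{dec}) with $\gamma$, we find
\begin{equation}\label{gamma}
\lambda^t\,\alpha\cdot\gamma=p_t+r_t\cdot\gamma.
\end{equation}
Subtracting this from (\ref{mass}) gives the exact error,
\begin{equation}\label{error}
\Pb(\tau_G>t)-\lambda^{t+\delta_\alpha}=r_t\cdot(1-\gamma).
\end{equation}

To bound $\Gamma:=\sup_x\gamma(x)$, sum (\ref{gamma}) over $t\ge0$. We have $\sum_tp_t=T\sum_uq_u\le T$ by (\ref{dec}), and $\sum_t|r_t|=\E(\tau_{*,G})\le R$. Hence $T\,\alpha\cdot\gamma\le T+R\,\Gamma$ for every $\alpha$. Taking the supremum over point masses, we get
\begin{equation}\label{Gamma}
(T-R)\,\Gamma\le T.
\end{equation}
If $R\le T/2$, then $0<\gamma\le2$. So $|1-\gamma|\le1$, and (\ref{error}) gives (\ref{additive}).

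Under the mean metastability hypothesis $R/T<\lambda^T\le e^{-1}$, so (\ref{additive}) applies. Take $t=\lfloor nT\rfloor$, for which $\Pb(\tau_G>t)=\Pb(\tau_G>nT)$. By Theorem \ref{sub} and Markov's inequality,
\[
\Pb(\tau_{*,G}>t)\le f(nT)\le f(T)^n\le(R/T)^n=\lambda^{nT}e^{-an}\le\lambda^te^{-an}.
\]
Dividing (\ref{additive}) by $\lambda^{t+\delta_\alpha}$ gives (\ref{relative}). \qed

\begin{remark}
The non-minimal times of \cite[Theorem 2.3]{MS18} come from the same rule. Let $m$ be non-increasing, with $m(-1)=1$ and $m(t)\ge\st(t)$ for $t\ge0$. In (\ref{rule}), replace $c(\theta_t)$ by $q_t:=\lambda^{t+\delta_\alpha}(m(t-1)-m(t))$. If the mass stopped at each time $u<t$ is $q_u\mu^*$, then (\ref{step}) gives $\theta_t=\alpha Q^t-\lambda^{t+\delta_\alpha}(1-m(t-1))\mu^*$. By (\ref{sep}),
\[
c(\theta_t)=\lambda^{t+\delta_\alpha}\big(m(t-1)-\st(t)\big)\ge q_t,
\]
so the mass stopped at time $t$ is $q_t\mu^*$. The result is a CSQST with $p_t=\lambda^{t+\delta_\alpha}(1-m(t))$.
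\end{remark}

\begin{remark}
Finiteness of $\cX$ served only to provide $\lambda$, $\mu^*$ and a bounded $\gamma$. If these exist on a countable space, the proofs hold as written, with infima in place of minima.
\end{remark}

\section{An example: two transient states}\label{example}

Let $A=\{1,2\}$, $G=\{g\}$, $0<\varepsilon<1/2$, and
\[
P(1,1)=P(1,2)=\tfrac12,\qquad P(2,1)=P(2,2)=\tfrac12-\varepsilon,\qquad P(2,g)=2\varepsilon.
\]
Then $\mu^*=(\frac12,\frac12)$, $\lambda=1-\varepsilon$, $T=1/\varepsilon$ and $\gamma=(1,1-2\varepsilon)/(1-\varepsilon)$. For every $\alpha$, the measure $\alpha Q$ is a multiple of $\mu^*$. By (\ref{minimal}), $r_t=0$ for $t\ge1$, while $|r_0|=1$ when $\alpha$ is a point mass. Thus $R=1$, and (\ref{Gamma}) is an equality.

The example also explains the two places where our statements are worded differently from those of \cite{MS18}.

\begin{itemize}
\item \emph{Ties.} Starting from state $2$, the constant time $\tau_*=1$ is a minimal CSQST, and $\Pb(\tau_G=\tau_*)=2\varepsilon$. With $\tau_G<\tau_*$ in place of $\tau_G\le\tau_*$, the two sides of (\ref{exit}) would be $1$ and $1-2\varepsilon$.

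\item \emph{Integer part.} By (\ref{error}), $\Pb(\tau^\alpha_G>t)=\lambda^{t+\delta_\alpha}$ for all integers $t\ge1$. Take $T=21/2$. The mean metastability hypothesis holds for some $a>0$, because $\lambda^T\ge e^{-1/\lambda}>e^{-2}>2/21=R/T$. For every odd $n$, however, $\Pb(\tau^\alpha_G>nT)/\lambda^{nT+\delta_\alpha}=\lambda^{-1/2}$. Without the integer part, the ratio in (\ref{relative}) would therefore not tend to $1$.
\end{itemize}

\end{document}
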